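\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Y}{\mathbb Y}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\Vp}{V_{\rm pot}}
\newcommand{\Vs}{V_{\rm sol}}
\newcommand{\se}{\sigma_{\rm eff}}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bsi}{\boldsymbol\sigma}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eqdefa}{\overset{\rm def}{=}}
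\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Lim}{Lim}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Homogenization of $3$-D MHD equations]
{Homogenization of $3$-D density-dependent incompressible MHD equations with variable viscosity and resistivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the macroscopic equations of a fine mixture of incompressible fluids with different viscosities and resistivities, starting from arbitrary finite energy weak solutions of the 3-D inhomogeneous MHD or Navier-Stokes equations. The microstructure moves with the flow, and neither the volume fractions nor the contrasts are small. The limit is a fluid with memory. Along almost every trajectory, its stress and resistivity are given by a Stokes-transport problem in the cell, for as long as that problem has a regular solution. For sequential laminates, and for mixtures of constant viscosity, this holds for all time and for data of any size. For periodic droplets, and for smooth quasi-periodic or multiscale mixtures, we solve the limit system with data in $L^2\cap\dot B^{\frac12}_{2,1}(\R^3)$, globally in time if the critical norm is small, and we prove that all weak solutions converge to this solution.
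\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the behavior of rapidly oscillating densities in the $3$-D inhomogeneous incompressible magnetohydrodynamics (MHD) system
\begin{equation}\label{MHD}
\begin{cases}
\p_t\rho+\dive(\rho u)=0\qquad\text{in }\ \R^+\times\R^3,\\
\p_t(\rho u)+\dive(\rho u\otimes u)-\dive\bigl(2\mu(\rho)d(u)\bigr)+\na\Pi=B\cdot\na B,\\
\p_tB+\curl\bigl(\sigma(\rho)\curl B\bigr)=\curl(u\times B),\\
\dive u=\dive B=0,\qquad (\rho,u,B)|_{t=0}=(\rho_0,u_0,B_0).
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $u$, the magnetic field $B$ and the total pressure $\Pi$, and $d(u)$ is the symmetric part of $\na u$. A density with finitely many values describes immiscible fluids without surface tension, each with its own viscosity $\mu$ and resistivity $\sigma$. Taking $B=0$ gives the inhomogeneous Navier-Stokes system $(INS)$, to which all our results apply.

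For $(INS)$ with constant viscosity, Danchin \cite{Da} began the theory in spaces which are critical for the scaling $(\rho,u,B)\mapsto(\rho,\ell u,\ell B)(\ell^2t,\ell x)$. It now covers densities that are merely bounded \cite{DW,HSWZ}. For variable viscosity, Lions \cite{L1} constructed global weak solutions. Further regularity was obtained under a small oscillation of $\mu(\rho_0)$, or under a smallness condition depending on $\na\mu(\rho_0)$; see \cite{AZ,De,HLL}.

For \eqref{MHD}, weak solutions are due to Gerbeau and Le Bris \cite{GL} and to Desjardins and Le Bris \cite{DLB}. Abidi, Gui and Zhang \cite{AGZ} proved global existence for $(u_0,B_0)$ small in $\dot H^{\frac12}$ and $\mu(\rho_0),\sigma(\rho_0)$ close to $1$ in $L^\infty$. They also proved uniqueness when $\mu=1$ and the data are in $\dot B^{\frac12}_{2,1}$.

The estimates of \cite{AGZ,GL,L1} involve only $L^\infty$ bounds on the density. They are therefore uniform over fine mixtures such as $\rho_0=\varrho(x/\varepsilon)$, and one may ask which equations such a mixture obeys as $\varepsilon\to0$. By scaling, this is also the question of the large-scale behavior of \eqref{MHD} at a fixed critical norm. The compactness theorem of \cite{L1} does not answer it, since it requires strong convergence of the initial densities. Classical homogenization does not answer it either, since the coefficients are unknown: the small-scale part of the velocity depends on the microstructure and deforms it at leading order.

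The results known to us fall into three groups.
\begin{itemize}
\item For a prescribed geometry, the effective viscosity is well understood. See Lipton and Vernescu \cite{LV} for emulsions, and Duerinckx and Gloria \cite{DG} for random suspensions.
\item For compressible fluids, density oscillations have been followed in time in one space dimension \cite{BH,E,Se}, and in higher dimension when the viscosities are constant \cite{Hi}; see also \cite{Tz}. In these cases the effective viscous flux closes the equations, and the shape of the phases plays no role.
\item The coupling with a moving geometry has been treated for dilute suspensions \cite{Du,HS}. For the nonstationary Stokes system with a transported viscosity, Sazhenkov \cite{Sa} proposed a closure based on Tartar's H-measures \cite{Ta}, which describe effective coefficients to second order in the contrast.
\end{itemize}
At finite concentration, models with an evolving cell have long been obtained by formal expansions, notably by L\'evy and Sanchez-Palencia \cite{LSP} for rigid particles. We justify such a model for \eqref{MHD}. To our knowledge this is new even when $B=0$.

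\smallskip
Throughout, $0<m\le M$ are fixed, and $\mu,\sigma$ are continuous on $[m,M]$ with
\[
0<\underline\mu\le\mu\le\overline\mu,\qquad 0<\underline\sigma\le\sigma\le\overline\sigma.
\]
A \emph{weak solution} is a distributional solution of \eqref{MHD}, the momentum equation being tested on divergence free fields, such that $m\le\rho\le M$, $(u,B)\in L^\infty(\R^+;L^2)\cap L^2(\R^+;\dot H^1)$, and for a.e. $t$
\begin{equation}\label{energy}
\frac12\int(\rho|u|^2+|B|^2)(t)+\int_0^t\!\!\int\bigl(2\mu(\rho)|d(u)|^2+\sigma(\rho)|\curl B|^2\bigr)\le\frac12\int(\rho_0|u_0|^2+|B_0|^2).
\end{equation}
The following framework covers periodic, multiscale and random mixtures at once.

\begin{defi}\label{defmicro}
{\sl Let $\Y$ be a compact metric space with a Borel probability measure, whose mean is denoted by $\la\cdot\ra$. Let $y_n:\R^3\to\Y$ be continuous maps such that $f\circ y_n\wto\la f\ra$ weakly-$*$ in $L^\infty$ for all $f\in C(\Y)$. A field $f\in C(\Y)^3$ is \emph{potential} if
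\[
\|\varphi_n\|_{L^\infty}+\|f\circ y_n-\na\varphi_n\|_{L^\infty}\to0\quad\text{for some }\varphi_n\in C^1(\R^3),
\]
and \emph{solenoidal} if the same holds with $\curl$ in place of $\na$. Let $\Vp$ and $\Vs$ be the $L^2$ closures of these two classes. We call $(\Y,y_n)$ a \emph{microstructure} if
\begin{equation}\label{weyl}
L^2(\Y)^3=\R^3\oplus\Vp\oplus\Vs\qquad\text{(orthogonal sum)}.
\end{equation}
Densities $\rho_{0,n}:\R^3\to[m,M]$ have the measurable \emph{profile} $\varrho:\Y\to[m,M]$ if
\begin{equation}\label{profile}
|\rho_{0,n}-\psi\circ y_n|^2\wto\la|\varrho-\psi|^2\ra\quad\text{weakly-$*$, for all }\psi\in C(\Y).
\end{equation}}
\end{defi}

For instance, take $\Y=\TT^N$ and linear maps $y_n(x)=\Lambda_nx$ such that, for each $k\in\Z^N\setminus\{0\}$,
\begin{equation}\label{torus}
|\Lambda_n^Tk|\to\infty,\qquad \Lambda_n^Tk/|\Lambda_n^Tk|\to\omega_k.
\end{equation}
Then $\Vp$ (resp. $\Vs$) consists of the mean-free fields with $\hat f(k)$ parallel (resp. orthogonal) to $\omega_k$. This includes the periodic case $y_n=x/\varepsilon_n$, the quasi-periodic case, and any finite number of scales. Another example is $y_n(x)=\mathcal T_{x/\varepsilon_n}y$, for a continuous ergodic action $\mathcal T$ of $\R^3$ on $\Y$ and a.e. $y$; then \eqref{weyl} is the Weyl decomposition \cite[Chapter 7]{JKO}. In the periodic and ergodic cases, $\rho_{0,n}=\varrho\circ y_n$ satisfies \eqref{profile} for any measurable $\varrho$. In general it does so if $\varrho$ is continuous a.e.

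A \emph{sequential laminate} is the case
\[
\Y=\TT^N,\quad y_n(x)=(x\cdot\nu_i/\varepsilon_{i,n})_{1\le i\le N},\quad|\nu_i|=1,\quad\varepsilon_{1,n}\to0,\quad\varepsilon_{i+1,n}/\varepsilon_{i,n}\to0,
\]
with $\varrho$ constant on the boxes of a finite product partition of $\TT^N$.

Let $L\in L^2(0,\tau)$ take values in the trace-free $3\times3$ matrices. The \emph{cell problem driven by $L$} is to find matrix fields $F(t,y)$, $G(t,y)$ and a scalar $\pi(t,y)$ such that
\begin{equation}\label{cell}
\begin{cases}
\p_tF=GF,\qquad F|_{t=0}=I,\qquad\tr G=0,\\
(G-L)F\in\Vp^3,\qquad\bigl(2\mu(\varrho)G^s-\pi I\bigr)F^{-T}\perp\Vp^3.
\end{cases}
\end{equation}
Here $G^s$ is the symmetric part of $G$, and $\Vp^3$ is the space of matrix fields with rows in $\Vp$. A solution is \emph{regular} on $]0,\tau[$ if $\|(G,\pi)(t)\|_{L^\infty(\Y)}\in L^2(0,\tau)$. In the periodic case, \eqref{cell} is the Lagrangian form of
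\[
\p_t\vartheta+(Lz+w)\cdot\na_z\vartheta=0,\qquad\dive_z\bigl(2\mu(\vartheta)(L+\na_zw)^s-\pi I\bigr)=0,\qquad\dive_zw=0,
\]
with $\vartheta|_{t=0}=\varrho$, on a periodic box that is deformed at the rate $L$. We also define a symmetric matrix $\se(F)$ by
\begin{equation}\label{sigmaeff}
\xi\cdot\se(F)\xi\eqdefa\min_{s\in\Vs}\la\sigma(\varrho)|\xi+Fs|^2\ra,\qquad\xi\in\R^3.
\end{equation}

Our first theorem assumes no smallness, and no regularity of the macroscopic flow.

\begin{thm}\label{thm1}
{\sl Let $\rho_{0,n}$ have the profile $\varrho$ on a microstructure, and set $\bar\rho=\la\varrho\ra$. Let $u_0,B_0\in L^2(\R^3)$ be divergence free, and let $(\rho_n,u_n,B_n)$ be any weak solutions of \eqref{MHD} with data $(\rho_{0,n},u_0,B_0)$. Then, along a subsequence, $\rho_n\wto\bar\rho$, $(u_n,B_n)\to(u,B)$ in $L^2_{\rm loc}([0,\infty[\times\R^3)$, and
\[
2\mu(\rho_n)d(u_n)\wto S,\qquad\sigma(\rho_n)\curl B_n\wto E\qquad\text{in }L^2(\R^+\times\R^3).
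\]
Every such limit solves
\begin{equation}\label{limit}
\begin{cases}
\bar\rho(\p_tu+u\cdot\na u)-\dive S+\na\Pi=B\cdot\na B,\\
\p_tB+\curl E=\curl(u\times B),\\
\dive u=\dive B=0,\qquad(u,B)|_{t=0}=(u_0,B_0).
\end{cases}
\end{equation}
Let $X$ be the DiPerna-Lions flow of $u$, and $L_a(t)\eqdefa\na u(t,X(t,a))$. Almost every $a\in\R^3$ has the following property. Whenever $(F,G,\pi)$ is a regular solution on some interval $]0,\tau[$ of the cell problem driven by $L_a$, one has, for a.e. $t<\tau$,
\begin{equation}\label{closure}
S(t,X(t,a))=\la2\mu(\varrho)G^s(t)\ra,\qquad E(t,X(t,a))=\se(F(t))\,(\curl B)(t,X(t,a)).
\end{equation}}
\end{thm}

\begin{col}\label{col1}
{\sl The cell problem has a regular solution for every $L$ and every $\tau<\infty$, so that \eqref{closure} holds for a.e. $(t,a)\in\R^+\times\R^3$, in each of the following cases:
\begin{itemize}
\item[(1)] $\mu(\varrho)$ is constant, the microstructure and $\sigma(\varrho)$ being arbitrary;
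\item[(2)] the mixture is a sequential laminate.
\end{itemize}
For a laminate with $N=1$, the constitutive laws are
\begin{equation}\label{layers}
\begin{cases}
S=2\mu_{\rm ar}\,d(u)-2(\mu_{\rm ar}-\mu_{\rm h})(\eta\otimes\nu+\nu\otimes\eta),\qquad\eta=d(u)\nu-(\nu\cdot d(u)\nu)\nu,\\
E=\sigma_{\rm h}\curl B+(\sigma_{\rm ar}-\sigma_{\rm h})(\nu\cdot\curl B)\nu,\\
\p_t\nu+u\cdot\na\nu+(\na u)^T\nu=(\nu\cdot d(u)\nu)\nu,\qquad\nu|_{t=0}=\nu_1,
\end{cases}
\end{equation}
where the subscripts denote the arithmetic and harmonic means over $\Y$.}
\end{col}

The stress in \eqref{layers} is that of a transversely isotropic fluid in the sense of Ericksen \cite{Er}. Thus any contrast in the viscosity, however small, can make the limit non-Newtonian.

For other mixtures, we use a condition on the linear Stokes problem in the undeformed cell.

\smallskip
\noindent{\bf (R)} {\sl There are a Banach algebra $\cX\hookrightarrow L^\infty(\Y)$ containing $1$ and $\mu(\varrho)$, and a bounded linear map $(f,h)\mapsto(H,\pi)$ of $\cX^{3\times3}\times\cX$ into itself, such that}
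\begin{equation}\label{linearcell}
H\in\Vp^3,\qquad\tr H=h-\la h\ra,\qquad2\mu(\varrho)H^s-\pi I-f\perp\Vp^3.
\end{equation}

By Lemma \ref{lemR}, (R) holds for periodic droplets of any smooth shape, volume fraction and viscosity ratio. It also holds for all smooth $\mu(\varrho)$ in the setting \eqref{torus}, and in both cases of Corollary \ref{col1}. It puts no condition on $\sigma(\varrho)$.

\begin{thm}\label{thm2}
{\sl In the setting of Theorem \ref{thm1}, assume {\rm(R)} and $(u_0,B_0)\in L^2\cap\dot B^{\frac12}_{2,1}$. Then there is $T\in]0,\infty]$ such that the closed system \eqref{cell}, \eqref{limit}, \eqref{closure} has a finite energy solution on $[0,T[$, with regular cell solutions, which satisfies
\begin{equation}\label{strong}
(u,B)\in\widetilde L^\infty_T(\dot B^{\frac12}_{2,1})\cap L^1_T(\dot B^{\frac52}_{2,1}),\qquad t^{\frac12}\na(u,B)\in L^2_T(L^\infty).
\end{equation}
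Every limit in Theorem \ref{thm1} coincides with it on $[0,T[$. Hence, on this interval, the whole sequence converges to it, whichever weak solutions are chosen. Moreover, there is $\mathfrak c>0$, depending only on the microstructure, $\varrho$, $\mu$ and $\sigma$, such that
\[
\|(u_0,B_0)\|_{\dot B^{\frac12}_{2,1}}\le\mathfrak c\quad\Longrightarrow\quad T=\infty.
\]}
\end{thm}

\begin{rmk}
Let us state what is not proved. Under {\rm(R)}, Lemma \ref{lemcell} gives $\kappa>0$ such that the cell problem has a regular solution as long as $\int_0^t|L_a|\le\kappa$. For arbitrary $L^2$ data, \eqref{closure} therefore holds up to time $t$ outside a set of particles of measure $O(t)$. We do not identify $S$ and $E$ on a particle after its cell has become singular. For a general random viscosity we do not know whether regular cell solutions exist, so Theorem \ref{thm1} is conditional in that case. Finally, we make no claim about uniqueness for \eqref{MHD} at fixed $n$.
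\end{rmk}

\begin{rmk}
The proof has to overcome two difficulties. First, $\na u_n$ might concentrate or oscillate rapidly in time, and no energy equality is available. We project $\na u_n$ onto the oscillations that are carried by the flow, and show that the projection solves a stationary Stokes problem. The test functions are modelled on those used by Lions \cite{L2} for the effective viscous flux, and the localization is that of H-measures \cite{Ta}.

Second, the true and the predicted microstructures cannot be compared directly. Particle positions are not known to the precision of one cell, and $\na X_n$ is not known to be integrable. We attach the predicted fields to the true particles, as oscillating test functions in the spirit of \cite{Al,Ta2}, and measure how far they are from being curl free or divergence free. A bilinear $BMO$ estimate shows that these defects obey a linear Gronwall inequality (Proposition \ref{prophodge}).
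\end{rmk}

Section \ref{sec2} contains the estimates which hold for any sequence of weak solutions. Theorem \ref{thm1} and Corollary \ref{col1} are proved in Section \ref{sec3}, and Theorem \ref{thm2} in Section \ref{sec4}. The appendix lists the classical results that we use.

\smallskip
We end the introduction with some notation. We write $(\na u)_{ij}=\p_ju^i$, $J=\curl B$, and $g\circ X$ for $g(t,X(t,a))$. The Leray projector is $\PP$, and $\QQ=I-\PP$. These operators and $\dive$ act on matrices row by row. A \emph{multiplier} is a Fourier multiplier in $x$ whose symbol is real, even, homogeneous of degree $0$, and smooth away from the origin. We write $L^q_T(V)$ for $L^q(0,T;V)$, and $\one_t$ for the indicator function of the time interval $]0,t[$. The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $n$.

\section{{\it A priori} estimates}\label{sec2}

In this section $(\rho_n,u_n,B_n)$ is as in Theorem \ref{thm1}, $X_n$ is the flow of $u_n$, and $D_ng\eqdefa\p_tg+\dive(u_ng)$.

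\subsection{Compactness of the velocity and of the flow}

\begin{lem}\label{lemcomp}
{\sl The convergences in Theorem \ref{thm1} hold along a subsequence, and every limit solves \eqref{limit}. Moreover $\rho_n=\rho_{0,n}\circ X_n^{-1}$, and for all $t\ge0$ and $f\in L^2(\R^3)$,
\begin{equation}\label{flowconv}
f\circ X_n^{\pm1}(t)\to f\circ X^{\pm1}(t)\ \text{ in }L^2,\qquad\rho_n(t)\wto\bar\rho.
\end{equation}}
\end{lem}

\begin{proof}
By \eqref{energy}, $(u_n,B_n)$ is bounded in $L^\infty(L^2)\cap L^2(\dot H^1)$, hence in $L^{\frac83}(L^4)$ and in $L^{\frac{10}3}(L^{\frac{10}3})$. The Aubin-Lions lemma gives the compactness of $B_n$. For $u_n$ we use time translations, as in \cite{Si}. Let $0<h<1$ and $w=u_n(t+h)-u_n(t)$. The first two equations of \eqref{MHD} give, for a.e. $t$,
\begin{align*}
m\|w\|_{L^2}^2&\le\int[\rho_nu_n]_t^{t+h}\cdot w-\int[\rho_n]_t^{t+h}\,u_n(t)\cdot w\\
&\lesssim\|\na w\|_{L^2}\int_t^{t+h}\bigl(\|\na u_n\|_{L^2}+\|(u_n,B_n)\|_{L^4}^2\bigr)+\|\na(u_n(t)\cdot w)\|_{L^{\frac65}}\int_t^{t+h}\|u_n\|_{L^6}\\
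&\lesssim h^{\frac14}\bigl(1+\|u_n(t)\|_{H^1}\bigr)\|w\|_{H^1}.
\end{align*}
After integration in $t$, this shows that $u_n$ is compact in $L^2_{\rm loc}$. Lemma \ref{lemflow} gives the formula for $\rho_n$ and the first part of \eqref{flowconv}. Taking $\psi=0$ and $\psi=1$ in \eqref{profile}, we get $\rho_{0,n}\wto\bar\rho$, and the second part follows. We can now pass to the limit in \eqref{MHD}.
\end{proof}

We fix such a subsequence. We may assume that $(u_n,B_n)(t)\to(u,B)(t)$ in $L^2_{\rm loc}$ for a.e. $t$.

\subsection{Oscillations carried by the flow}

Let $\tau<\infty$ and $Q=]0,\tau[\times\R^3$. To avoid repeated extractions, we fix a free ultrafilter on $\mathbb N$ and denote the limit along it by $\Lim$. Finitely many such limits, of bounded real sequences or of bounded sequences in $L^2(Q)$ with the weak topology, are attained together along an ordinary subsequence. The usual convergence theorems may therefore be used to compute them.

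Let $\cH$ be the Hilbert space obtained from the bounded sequences $g=(g_n)$ in $L^2(Q)$, with
\[
(g|h)\eqdefa\Lim\int_Qg_nh_n,\qquad\|g\|^2\eqdefa(g|g),
\]
by dividing out the null sequences and completing. We use the same notation for vectors and matrices. Any bounded sequence of operators on $L^2(Q)$ acts on $\cH$. We write $\bmu$ and $\bsi$ for multiplication by $\mu(\rho_n)$ and by $\sigma(\rho_n)$. The constant sequences form a closed subspace $L^2(Q)\subset\cH$, and the orthogonal projection onto it is the weak limit.

Let $\cA$ be the set of sequences such that
\begin{equation}\label{defA}
\sup_n\bigl(\|g_n\|_{L^\infty_\tau(L^p)}+\|D_ng_n\|_{L^2_\tau(L^q)}\bigr)<\infty\quad\text{for all }p\in]1,\infty[,\ q\in]1,2[.
\end{equation}
We denote by $\cM$ the closure of $\cA$ in $\cH$, by $\EE$ the orthogonal projection onto $\cM$, and by $\cM_0$ the space of elements of $\cM$ with weak limit zero. For $g\in\cA$,
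\begin{equation}\label{dtg}
\p_tg_n=D_ng_n-\dive(u_ng_n)\quad\text{is bounded in }L^2_\tau(\dot H^{-1}).
\end{equation}

\begin{lem}\label{lemM}
{\sl Let $\cR$ be a multiplier, $\gamma\in C([m,M])$ and $\phi\in L^2\cap L^\infty(Q)$.
\begin{itemize}
\item[(1)] $\cA$ is an algebra. It contains $C_c^\infty(Q)$, and it is preserved by $\cR$ and by multiplication by $\gamma(\rho_n)$. In particular $L^2(Q)\subset\cM$.
\item[(2)] $\cA\cap\cM_0$ is dense in $\cM_0$.
\item[(3)] $\EE$ commutes with $\cR$, and with multiplication by $\gamma(\rho_n)$ and by $\phi$.
\item[(4)] If $g\in\cM_0$, then $\cR g$ and $\phi g$ belong to $\cM_0$, and $\cR(\phi g)=\phi\,\cR g$.
\end{itemize}}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lemflow}, $(D_ng_n)\circ X_n=\p_t(g_n\circ X_n)$. So $D_n$ obeys the Leibniz rule, and the statements on products follow from H\"older's inequality. For $\cR$, apply \eqref{calderon} to
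\[
D_n\cR g_n=\cR D_ng_n+[u_n\cdot\na,\cR]g_n.
\]

(2) Let $g\in\cA$, and let $\tilde g$ be the weak limit of $g_n\circ X_n$. Then $\tilde g\in L^\infty_\tau(L^p)$ and $\p_t\tilde g\in L^2_\tau(L^q)$ for the exponents in \eqref{defA}, so that $(\tilde g\circ X_n^{-1})\in\cA$. By \eqref{flowconv}, this sequence converges strongly to $\tilde g\circ X^{-1}$, which is also the weak limit of $g_n$. Hence the projection of $g$ onto $\cM_0$ belongs to $\cA$.

(3) The three operators are self-adjoint, so it suffices to see that they preserve $\cM$. For the first two this follows from (1). For the third, approximate $\phi$ in $L^4(Q)$ by test functions, and use that elements of $\cA$ are bounded in $L^4(Q)$.

(4) The first assertion follows from (3). For the identity, (2) and the same approximation allow us to assume $g\in\cA\cap\cM_0$ and $\phi\in C_c^\infty(Q)$. Along a subsequence with $g_n\wto0$, \eqref{dtg} gives $g_n(t)\wto0$ for every $t$. Since $[\cR,\phi(t)]$ is compact on $L^2(\R^3)$, dominated convergence gives $[\cR,\phi]g_n\to0$ in $L^2(Q)$.
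\end{proof}

Let $\Gamma g\eqdefa\na\PP\Delta^{-1}\dive g$. This is the orthogonal projection of matrix fields onto the gradients of divergence free fields. It satisfies
\begin{equation}\label{Gamma}
\begin{gathered}
\QQ\Gamma g=\Gamma g,\qquad\tr\Gamma g=0,\qquad\|\Gamma g\|^2=2\|(\Gamma g)^s\|^2,\\
\|g-\Gamma g\|\le2\|\PP g\|\quad\text{if }\tr g=0.
\end{gathered}
\end{equation}
To see the last inequality, let $\omega$ be the direction of the frequency and write $\hat g=z\otimes\omega+r$ with $r=\widehat{\PP g}$. Then $\hat g-\widehat{\Gamma g}=r+(z\cdot\omega)\,\omega\otimes\omega$, and $z\cdot\omega=-\tr r$.

\begin{prop}\label{propstatic}
{\sl Set $W\eqdefa\EE(\na u_n)$ and $Z\eqdefa\EE(\curl B_n)$. Then $W-\na u$, $2\bmu W^s-S$, $Z-J$ and $\bsi Z-E$ belong to $\cM_0$. For every $\phi\in L^2\cap L^\infty(Q)$,
\begin{align}
(I-\Gamma)\bigl(\phi(W-\na u)\bigr)&=0,&\Gamma\bigl(\phi(2\bmu W^s-S)\bigr)&=0,\label{staticW}\\
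\QQ\bigl(\phi(Z-J)\bigr)&=0,&\PP\bigl(\phi(\bsi Z-E)\bigr)&=0.\label{staticZ}
\end{align}}
\end{prop}

\begin{proof}
Since $L^2(Q)\subset\cM$, the projection $\EE$ preserves weak limits. The first assertion and the two identities on the left then follow from Lemma \ref{lemM}.

Let $g\in\cA\cap\cM_0$ be matrix valued and supported in a fixed compact subset of $Q$. We work along a subsequence with $g_n\wto0$, and set $\psi_n=\PP\Delta^{-1}\dive g_n$. By \eqref{defA} and \eqref{dtg}, $\psi_n$ is bounded in $H^1(Q)\cap L^\infty_\tau(H^1)$, and $\na\psi_n=\Gamma g_n$ is bounded in $L^\infty_\tau(L^3)$. Thus $D_n\psi_n$ is bounded in $L^2(Q)$, and $\psi_n\to0$ in $L^2_{\rm loc}$. The decay of the kernels gives, for large $R$,
\begin{equation}\label{tails}
\|\na\psi_n\|_{L^\infty(Q\cap\{|x|>R\})}\lesssim R^{-3},\qquad\|(\p_t\psi_n,D_n\psi_n)\|_{L^2(Q\cap\{|x|>R\})}\lesssim R^{-\frac12}.
\end{equation}
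By density, $\psi_n$ is an admissible test function in the momentum equation:
\[
\int_Q2\mu(\rho_n)d(u_n):\Gamma g_n=\int_Q\rho_nu_n\cdot D_n\psi_n-\int_QB_n\otimes B_n:\na\psi_n.
\]
The last integral tends to zero by \eqref{tails}, because $B_n$ converges strongly in $L^3_{\rm loc}$ and $\na\psi_n\wto0$ in $L^3(Q)$. For $w\in C_c^\infty(Q)^3$, the continuity equation gives
\[
\int_Q\rho_nw\cdot D_n\psi_n=-\int_Q\rho_nD_nw\cdot\psi_n\to0.
\]
Hence, again by \eqref{tails},
\[
\limsup\Bigl|\int_Q\rho_nu_n\cdot D_n\psi_n\Bigr|\lesssim\|u-w\|_{L^2(Q)},
\]
which is arbitrarily small. As $\Gamma g\in\cM_0$, we conclude that $(2\bmu W^s-S\,|\,\Gamma g)=0$.

We apply this to $\phi g$, with $\phi\in C_c^\infty(Q)$ and $g\in\cA\cap\cM_0$. By the approximations used in Lemma \ref{lemM}, $(2\bmu W^s-S\,|\,\Gamma(\phi g))=0$ for all $\phi\in L^2\cap L^\infty$ and $g\in\cM_0$. With Lemma \ref{lemM}(4), this proves \eqref{staticW}.

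For \eqref{staticZ}, take $g$ vector valued and $\psi_n=-\Delta^{-1}\curl g_n$. This field obeys the same bounds, and $\curl\psi_n=\PP g_n$. The induction equation gives
\[
\int_Q\sigma(\rho_n)\curl B_n\cdot\PP g_n=\int_QB_n\cdot\p_t\psi_n+\int_Q(u_n\times B_n)\cdot\curl\psi_n.
\]
The right side tends to zero by \eqref{tails} and the local strong convergence of $(u_n,B_n)$. We conclude as before.
\end{proof}

\begin{col}\label{colbounds}
{\sl Almost everywhere in $\R^+\times\R^3$,
\begin{equation}\label{bounds}
S:d(u)\ge2\underline\mu|d(u)|^2,\quad|S|\le2\overline\mu|d(u)|,\qquad E\cdot J\ge\underline\sigma|J|^2,\quad|E|\le\overline\sigma|J|.
\end{equation}
For a.e. $t>0$,
\begin{equation}\label{energylimit}
\frac12\int(\bar\rho|u|^2+|B|^2)(t)+\int_0^t\!\!\int\bigl(S:d(u)+E\cdot J\bigr)\le\frac12\int(\bar\rho|u_0|^2+|B_0|^2).
\end{equation}}
\end{col}

\begin{proof}
Let $O\subset Q$ have finite measure. By \eqref{staticW}, $\one_O(W-\na u)$ is orthogonal to $\one_O(2\bmu W^s-S)$. Both are orthogonal to $L^2(Q)$, so
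\[
\int_OS:d(u)=\|\sqrt{2\bmu}\,\one_OW^s\|^2.
\]
Taking the weak limit decreases the norm. Hence this quantity is at least $2\underline\mu\int_O|d(u)|^2$ and at least $(2\overline\mu)^{-1}\int_O|S|^2$. By Lemma \ref{lemM}(3), it is at most $\Lim\int_O2\mu(\rho_n)|d(u_n)|^2$. The same argument applies to $E\cdot J$. The lower bounds give \eqref{bounds}. The upper bound, together with \eqref{energy} and \eqref{flowconv}, gives \eqref{energylimit}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

We first describe the potential and solenoidal fields of a deformed cell.

\begin{lem}\label{lempiola}
{\sl Let $F\in L^\infty(\Y)^{3\times3}$ have its rows in $\R^3\oplus\Vp$. Then $\cof F\perp\Vp^3$. If in addition $\det F=1$, then
\begin{equation}\label{weylF}
L^2(\Y)^3=\R^3\oplus F^{-T}\Vp\oplus F\Vs\qquad\text{(orthogonal sum)}.
\end{equation}}
\end{lem}

\begin{proof}
Let $f$ be potential, and let $g,h$ be sums of a constant and a potential field. Up to a uniformly small error, $(f\cdot g\times h)\circ y_n$ has the form $\dive(\varphi_n\na\varphi_n'\times\na\varphi_n'')$, with bounded gradients and $\varphi_n\to0$ uniformly. Hence $\la f\cdot g\times h\ra=0$. By continuity, this remains true when $g,h$ are two rows of $F$, and then for all $f\in\Vp$. This proves the first assertion.

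If $\det F=1$, then $F^{-T}=\cof F$, so the fields in $F^{-T}\Vp$ have mean zero. So do those in $F\Vs$, by \eqref{weyl}, and the two spaces are orthogonal to each other. Suppose that $z$ is orthogonal to $\R^3$ and to $F^{-T}\Vp$. Then $z=F(c+s)$ with $c\in\R^3$, $s\in\Vs$ and $\la F\ra c=0$. The first assertion also gives $I=\la FF^{-1}\ra=\la F\ra\la F^{-1}\ra$. Hence $c=0$.
\end{proof}

Fix a regular solution $(F,G,\pi)$ of \eqref{cell} on $]0,\tau[$, driven by some $L$, and set
\[
\Sigma\eqdefa2\mu(\varrho)G^s-\pi I.
\]
The fields $F^{\pm1}$ are bounded, and $\det F=1$. Since $\p_tF-LF\in\Vp^3$, Duhamel's formula shows that the rows of $F(t)$ lie in $\R^3\oplus\Vp$. By \eqref{weylF}, the second line of \eqref{cell} says that, row by row,
\begin{equation}\label{cellF}
G-L\in F^{-T}\Vp,\qquad\Sigma-\la\Sigma\ra\in F\Vs.
\end{equation}
In particular $\la G\ra=L$.

Let $K\subset\R^3$ be a ball of particle labels, and $\chi\eqdefa\one_K\circ X^{-1}\in L^2\cap L^\infty(Q)$. In this section \emph{constants may depend on the cell solution and on $\tau$, but not on $K$}. For $f\in L^2_\tau(C(\Y))$, we define a sequence $f^\sharp$ by
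\[
f^\sharp_n(t,X_n(t,a))\eqdefa\one_K(a)f(t,y_n(a)).
\]

\begin{lem}\label{lemsharp}
{\sl This map extends to a linear map from $L^2(]0,\tau[\times\Y)$ into $\cM$, with $\|f^\sharp\|=|K|^{\frac12}\|f\|_{L^2}$. Moreover:
\begin{itemize}
\item[(1)] $\chi f^\sharp=f^\sharp$, the weak limit of $f^\sharp$ is $\chi\la f\ra$, and $f^\sharp=\chi f$ if $f$ does not depend on $y$;
\item[(2)] $(\mu(\varrho)f)^\sharp=\bmu f^\sharp$ and $(\sigma(\varrho)f)^\sharp=\bsi f^\sharp$;
\item[(3)] if $|f(t,y)|\le\lambda(t)$ with $\lambda\in L^2(0,\tau)$, then $f$ is the $L^2$ limit of elements of $L^2_\tau(C(\Y))$ which obey the same bound.
\end{itemize}}
\end{lem}

\begin{proof}
The identity for the norm holds because $X_n$ preserves measure and $|f(t,y_n)|^2\wto\la|f(t)|^2\ra$. If $f$ belongs to the dense subspace $H^1(0,\tau;C(\Y))$, then $f^\sharp\in\cA$ and $D_nf_n^\sharp=(\p_tf)_n^\sharp$. Hence the range lies in $\cM$.

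It suffices to check (1) and (2) for continuous $f$. Then (1) follows from \eqref{flowconv}. For (2), recall that $\rho_n\circ X_n=\rho_{0,n}$. Apply \eqref{profile} with $\psi\in C(\Y;[m,M])$ close to $\varrho$ in $L^2$, and use the uniform continuity of $\mu$ and $\sigma$. For (3), take continuous approximations of $f$ and project their values onto the ball of radius $\lambda(t)$.
\end{proof}

The quantity to be estimated is
\[
e\eqdefa\chi W-G^\sharp,\qquad\mathcal N(t)\eqdefa\|\one_te\|.
\]
The next proposition is the main step. It shows that $e$ controls how far the potential fields of the deformed cell are from being true gradients, and likewise for the solenoidal fields.

\begin{prop}\label{prophodge}
{\sl Let $f\in L^2_\tau(\Vp)$ and $s\in L^2_\tau(\Vs)$ satisfy $|f(t,y)|+|s(t,y)|\le\lambda(t)$, with $\lambda\in L^2(0,\tau)$. Then for all $t\le\tau$,
\begin{equation}\label{hodge}
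\|\one_t\PP(F^{-T}f)^\sharp\|^2+\|\one_t\QQ(Fs)^\sharp\|^2\lesssim\int_0^t\lambda^2\mathcal N^2\,dt'.
\end{equation}}
\end{prop}

\begin{proof}
\noindent{\bf Step 1.} The evolution of the Helmholtz decomposition.

Let $v\in\cA$ be vector valued and bounded in $L^\infty(Q)$, and set $\beta_n=\PP v_n$, $\zeta_n=\QQ v_n$. We claim that
\begin{equation}\label{helm}
\begin{aligned}
\frac12\frac d{dt}\|\beta_n\|_{L^2}^2&=\int\beta_n\cdot D_nv_n+\int\na u_n:\zeta_n\otimes\beta_n,\\
\frac12\frac d{dt}\|\zeta_n\|_{L^2}^2&=\int\zeta_n\cdot D_nv_n-\int\na u_n:\zeta_n\otimes\beta_n.
\end{aligned}
\end{equation}
Drop the index $n$, and suppose first that $v$ is smooth in $x$. Since $\dive u=\dive\beta=0$ and $\p_j\zeta^i=\p_i\zeta^j$,
\[
-\int\beta\cdot(u\cdot\na v)=-\int\beta^iu^j\p_i\zeta^j=\int\zeta^j\p_iu^j\beta^i=\int\zeta\cdot(u\cdot\na v).
\]
This gives \eqref{helm}. In general, apply it to the mollification $v_\delta$ and let $\delta\to0$. By Lemma \ref{lemflow}, $D_nv_\delta\to D_nv$ in $L^2_\tau(L^{\frac32})$, so every term passes to the limit.

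Next, $\|\beta_n\|_{BMO}+\|\zeta_n\|_{BMO}\lesssim\|v_n\|_{L^\infty}$, and
\[
\zeta_n\otimes\beta_n=(v_n-\beta_n)\otimes\beta_n=\zeta_n\otimes(v_n-\zeta_n).
\]
Hence \eqref{BMO} gives, with an absolute constant,
\begin{equation}\label{bilinear}
\|\zeta_n\otimes\beta_n\|_{L^2}\le C\|v_n\|_{L^\infty}\min\bigl(\|\beta_n\|_{L^2},\|\zeta_n\|_{L^2}\bigr).
\end{equation}

\noindent{\bf Step 2.} Potential fields independent of time.

Let $f\in\Vp\cap L^\infty$ and $\alpha=F^{-T}f$. Then $\p_t\alpha+G^T\alpha=0$, and $\la\alpha(t)\ra=0$ by \eqref{weylF}. We approximate $f$ and $\p_t\alpha$ as in Lemma \ref{lemsharp}(3), integrate in time, and subtract the mean. For any $\delta>0$, this gives a mean-free $\alpha_\delta\in H^1(0,\tau;C(\Y))$ such that
\[
|\alpha_\delta|\le C\|f\|_{L^\infty},\qquad\sup_{t\le\tau}\|(\alpha_\delta-\alpha)(t)\|_{L^2(\Y)}+\|r_\delta\|_{L^2}\le\delta,\qquad r_\delta\eqdefa\p_t\alpha_\delta+G^T\alpha_\delta.
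\]
Apply Step 1 to $v=\alpha_\delta^\sharp\in\cA\cap\cM_0$. By \eqref{helm}, the functions $\|\beta_n(\cdot)\|^2_{L^2}$ are bounded in $H^1(0,\tau)$. So the limit $b(t)\eqdefa\Lim\|\beta_n(t)\|_{L^2}$ is uniform in $t$.

Since $v=\chi v$, Lemma \ref{lemM}(4) gives $\beta=\chi\beta$. As $\beta_n$ and $\zeta_n$ are bounded in $L^6(Q)$, interpolation gives $\zeta\otimes\beta=\chi\,\zeta\otimes\beta$ in $\cH$. Moreover $\zeta\otimes\beta\in\cA$. Therefore only $\EE(\na u_n)$ contributes to the last term of \eqref{helm}:
\[
\Lim\int_0^t\!\!\int\na u_n:\zeta_n\otimes\beta_n=(\one_t\chi W\,|\,\zeta\otimes\beta)=(\one_te\,|\,\zeta\otimes\beta)+(\one_tG^\sharp\,|\,(v-\beta)\otimes\beta).
\]
Approximating $G$ by Lemma \ref{lemsharp}(3), we find
\[
(\one_tG^\sharp\,|\,v\otimes\beta)=(\one_t(G^T\alpha_\delta)^\sharp\,|\,\beta),\qquad|(\one_tG^\sharp\,|\,\beta\otimes\beta)|\le\int_0^t\|G\|_{L^\infty}b^2.
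\]
Thus \eqref{helm} and \eqref{bilinear} yield
\[
\frac12b(t)^2\le\frac12b(0)^2+\bigl(|K|^{\frac12}\delta+C\|f\|_{L^\infty}\mathcal N(t)\bigr)\|b\|_{L^2(0,t)}+\int_0^t\|G\|_{L^\infty}b^2.
\]

If $f'$ is potential and $\theta\in C_c^\infty(\R^3)$, then $\theta f'\circ y_n=\na(\theta\varphi_n)+o(1)$ in $L^2$. Approximating $\one_K$ by $\theta$, and $f$ by $f'$, we obtain $b(0)\le|K|^{\frac12}\delta$. As $\mathcal N$ is nondecreasing, Gronwall's lemma gives
\[
b(t)\lesssim|K|^{\frac12}\delta+\|f\|_{L^\infty}\mathcal N(t).
\]
Letting $\delta\to0$, we get, for every interval $\mathcal I\subset]0,\tau[$,
\begin{equation}\label{hodgeI}
\|\one_{\mathcal I}\PP(F^{-T}f)^\sharp\|^2\lesssim\|f\|_{L^\infty}^2\int_{\mathcal I}\mathcal N^2.
\end{equation}

\noindent{\bf Step 3.} The remaining cases.

For $s\in\Vs\cap L^\infty$, take $\alpha=Fs$. It is mean-free and solves $\p_t\alpha=G\alpha$. With $r_\delta=\p_t\alpha_\delta-G\alpha_\delta$ and $b(t)=\Lim\|\zeta_n(t)\|_{L^2}$, the second identity of \eqref{helm} becomes
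\[
\frac12b(t)^2=\frac12b(0)^2+(\one_tr_\delta^\sharp\,|\,\zeta)-(\one_te\,|\,\zeta\otimes\beta)+(\one_tG^\sharp\,|\,\zeta\otimes\zeta).
\]
The estimates of Step 2 then give the analogue of \eqref{hodgeI} for $\QQ(Fs)^\sharp$.

Finally, let $f$ and $s$ depend on time. Divide $]0,t[$ into equal intervals, and replace $f$, $s$ and $\lambda$ by their averages on these intervals. Summing \eqref{hodgeI} and its analogue gives \eqref{hodge} for the averages. They converge in $L^2$ as the mesh tends to zero, and $\mathcal N$ is bounded. This proves \eqref{hodge}.
\end{proof}

\begin{prop}\label{propstab}
{\sl One has $\|e\|\lesssim\|\chi(\na u-L)\|_{L^2(Q)}$.}
\end{prop}

\begin{proof}
We split $e$ into its weak limit and its fluctuation:
\[
e=\chi(\na u-L)+e',\qquad e'=\chi(W-\na u)-(G-L)^\sharp\in\cM_0.
\]
Set $h=\Gamma(\one_te')\in\cM_0$. By \eqref{staticW} and \eqref{Gamma},
\begin{equation}\label{eh}
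\|\one_te-h\|\le\|\chi(\na u-L)\|+2\|\one_t\PP(G-L)^\sharp\|.
\end{equation}
By Lemma \ref{lemsharp},
\[
2\bmu e^s=\chi(2\bmu W^s-S)+\chi(S-\la\Sigma\ra)-\pi^\sharp I-(\Sigma-\la\Sigma\ra)^\sharp.
\]
The first three terms are orthogonal to $h$: the first by \eqref{staticW}, the second because $h\in\cM_0$, and the third because $\tr h=0$. Since $\QQ h=h$, it follows that
\[
\underline\mu\|h\|^2\le(2\bmu h^s\,|\,h)\le\bigl(2\overline\mu\|\one_te-h\|+\|\one_t\QQ(\Sigma-\la\Sigma\ra)^\sharp\|\bigr)\|h\|.
\]
We combine this with \eqref{eh}, and apply Proposition \ref{prophodge} to the rows in \eqref{cellF}. This gives
\[
\mathcal N(t)^2\lesssim\|\chi(\na u-L)\|^2+\int_0^t\|(G,\pi)\|_{L^\infty}^2\,\mathcal N^2\,dt'.
\]
Gronwall's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
In view of Lemma \ref{lemcomp}, only \eqref{closure} remains. The map
\[
a\longmapsto(\na u,J,S,E)(\cdot,X(\cdot,a))
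\]
belongs to $L^2(\R^3;L^2(\R^+))$. Almost every $a$ is a Lebesgue point of this map in the $L^2$ sense, and the exceptional set involves neither $\tau$ nor the cell solution. Fix such an $a$, and denote the value there by $(L_a,J_a,S_a,E_a)$. Let $(F,G,\pi)$ be a regular solution driven by $L=L_a$, and let $K$ be a ball centered at $a$ whose radius tends to zero. Proposition \ref{propstab} gives
\begin{equation}\label{small}
\mathcal N(\tau)=\|e\|=o(|K|^{\frac12}).
\end{equation}
The weak limit of $2\bmu e^s$ is $\chi(S-\la2\mu(\varrho)G^s\ra)$, so its norm is also $o(|K|^{\frac12})$. Changing variables by $X$ and dividing by $|K|^{\frac12}$, we obtain $S_a=\la2\mu(\varrho)G^s\ra$ in $L^2(0,\tau)$.

We turn to the resistivity. By \eqref{small} and Proposition \ref{prophodge},
\begin{equation}\label{exact}
\|\PP(F^{-T}f)^\sharp\|+\|\QQ(Fs)^\sharp\|=o(|K|^{\frac12})
\end{equation}
for all bounded $f\in L^2_\tau(\Vp)$ and $s\in L^2_\tau(\Vs)$. Bounded fields are dense in these spaces by Definition \ref{defmicro}. The left side is at most $C|K|^{\frac12}\|(f,s)\|_{L^2}$, so \eqref{exact} holds without the boundedness assumption.

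Let $s(t)$ be the minimizer in \eqref{sigmaeff} for $F(t)$ and $\xi=J_a(t)$, and set $j=J_a+Fs$. Then $\sigma(\varrho)j\perp F\Vs$. By \eqref{weylF},
\[
\sigma(\varrho)j=\se(F)J_a+F^{-T}f\quad\text{with}\quad f\in L^2_\tau(\Vp).
\]
Put $z=\chi Z-j^\sharp$ and $k=\PP\bigl(\chi(Z-J)-(Fs)^\sharp\bigr)\in\cM_0$. By \eqref{staticZ},
\[
z-k=\chi(J-J_a)-\QQ(Fs)^\sharp,\qquad(\bsi z\,|\,k)=-\bigl(\PP(F^{-T}f)^\sharp\,|\,k\bigr).
\]
Together with \eqref{exact} and $\underline\sigma\|k\|^2\le(\bsi k\,|\,k)$, this gives $\|z\|=o(|K|^{\frac12})$. The weak limit of $\bsi z$ is $\chi(E-\se(F)J_a)$. As before, we conclude that $E_a=\se(F)J_a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{col1}]
In case (1), $G=L$ and $\pi=0$ give a regular solution.

In case (2), let $\cX$ be the finite-dimensional space of functions which are constant on the boxes. Let $\mathcal D_i$ be the space of functions of the first $i$ coordinates with mean zero in the $i$-th one. Then $\Vp=\bigoplus_i\mathcal D_i\nu_i$.

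Consider invertible matrix fields $F_0,\dots,F_N$ with entries in $\cX$, where $F_i$ depends on the first $i$ coordinates only. Set
\[
\xi_i=F_{i-1}^{-T}\nu_i,\qquad G_0=L,\qquad G_i=G_{i-1}+z_i\otimes\xi_i,
\]
where the $z_i\in(\mathcal D_i\cap\cX)^3$ minimize $\la\mu(\varrho)|G_N^s|^2\ra$ under the constraints $z_i\cdot\xi_i=0$. The spaces $\mathcal D_i$ are mutually orthogonal, so
\[
\la|G_N^s|^2\ra=|L^s|^2+\frac12\sum_i\la|z_i|^2|\xi_i|^2\ra.
\]
Hence the minimizer is unique, linear in $L$, and smooth in $(F_i)$. Comparison with $z_i=0$ gives $\|G_i\|_{L^\infty}\le C|L|$, where $C$ does not depend on $(F_i)$ because $\cX$ has finite dimension. Thus the system $\p_tF_i=G_iF_i$, $F_i(0)=I$, has a global solution, and $\det F_i=1$. We show that $(F,G)=(F_N,G_N)$ solves \eqref{cell}.

Since $G_i^T\xi_i=G_{i-1}^T\xi_i$, the vectors $\xi_i$ and $F_i^{-T}\nu_i$ solve the same linear equation, and so they are equal. Hence $\p_tF_i=G_{i-1}F_i+z_i\otimes\nu_i$. It follows that
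\[
F_i=F_{i-1}+c_i\otimes\nu_i=(I+c_i\otimes\xi_i)F_{i-1},\qquad\p_tc_i=G_{i-1}c_i+z_i,\quad c_i(0)=0.
\]
In particular $c_i\in\mathcal D_i^3$, and $(G-L)F=\sum_i(\p_tc_i-Lc_i)\otimes\nu_i\in\Vp^3$. Also $c_i\cdot\xi_i=0$, because $\det F_i=\det F_{i-1}$.

Let $T_i$ be the average of $2\mu(\varrho)G^s$ over the last $N-i$ coordinates. The Euler-Lagrange equation for $z_i$ says that $(T_i-T_{i-1})\xi_i=p_i\xi_i$ for some $p_i\in\mathcal D_i\cap\cX$. Set $\pi=\sum_ip_i$ and $\Sigma_i=T_i-\sum_{l\le i}p_lI$. Then $|\pi|\le C|L|$, and
\[
\Sigma_iF_i^{-T}-\Sigma_{i-1}F_{i-1}^{-T}=\bigl(\Sigma_i-\Sigma_{i-1}-(\Sigma_{i-1}\xi_i)\otimes c_i\bigr)F_{i-1}^{-T}.
\]
This matrix has its entries in $\mathcal D_i$ and annihilates $\nu_i$. Summing over $i$, we get $\Sigma_NF^{-T}\perp\Vp^3$, as required.

For $N=1$, put $\nu=\xi_1/|\xi_1|$. The minimizer is $|\xi_1|z_1=2(\mu_{\rm h}/\mu(\varrho)-1)\eta$, and $F\Vs$ is the space of mean-free fields orthogonal to $\nu$. Inserting these in \eqref{closure} and \eqref{sigmaeff}, and using $\p_t\xi_1=-L^T\xi_1$, we obtain \eqref{layers}.
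\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

We first check (R) in the announced cases, and then use it to write the cell problem as a differential equation in $\cX$.

\begin{lem}\label{lemR}
{\sl Condition {\rm(R)} holds in each of the following cases:
\begin{itemize}
\item[(1)] $\mu(\varrho)$ is constant;
\item[(2)] the mixture is a sequential laminate;
\item[(3)] \eqref{torus} holds and $\mu(\varrho)\in C^\infty(\TT^N)$;
\item[(4)] $\Y=\TT^3$, $y_n=x/\varepsilon_n$, and $\mu(\varrho)$ is constant on each component of $\TT^3\setminus\mathsf S$, where $\mathsf S$ is a finite union of disjoint smooth closed embedded surfaces.
\end{itemize}}
\end{lem}

\begin{proof}
In case (1), take $\cX=\R$ and $(H,\pi)=0$. In the other cases, Fourier series show that $\|H\|_{L^2}^2\le2\|H^s\|_{L^2}^2$ on $\Vp^3$. They also show that $\hat H(k)=\hat h(k)\,\omega_k\otimes\omega_k$ defines a bounded right inverse of the trace on mean-free functions. As for the usual Stokes system, \eqref{linearcell} then has a unique solution with $\la\pi\ra=0$, and
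\begin{equation}\label{L2cell}
\|(H,\pi)\|_{L^2}\lesssim\|(f,h)\|_{L^2}.
\end{equation}

In case (2), let $\cX$ be the space of functions which are constant on the boxes. Averaging over the boxes commutes with $\mu(\varrho)$ and with the projection onto $\Vp$. By uniqueness, the solution with data in $\cX$ lies in $\cX$.

In case (3), take $\cX=H^l(\TT^N)$ with an integer $l>N/2$. Translations preserve $\Vp$, so we may apply \eqref{L2cell} to difference quotients. Induction on the order gives the bound in $H^l$.

In case (4), take $\cX=H^2(\TT^3\setminus\mathsf S)$. Now $H=\na w$, and the claim is the classical regularity of the Stokes transmission problem. We recall the argument. The flow of a smooth vector field tangent to $\mathsf S$ preserves $\mu(\varrho)$. Applying \eqref{L2cell} to difference quotients along such flows bounds the first and second tangential derivatives of $(H,\pi)$ in $L^2$. On each side of $\mathsf S$, with normal $\mathbf n$, the divergence equation determines $\mathbf n\cdot\p_{\mathbf n}^2w$. The tangential part of the momentum equation determines the rest of $\p_{\mathbf n}^2w$, and its normal part determines $\p_{\mathbf n}\pi$. These relations involve only $(H,\pi)$, their first tangential derivatives, and $\na(f,h)$. Differentiating them tangentially, and then normally, bounds the remaining derivatives.
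\end{proof}

\begin{lem}\label{lemcell}
{\sl Assume {\rm(R)}. There are $r_0>0$ and maps $\cK(\Xi)$, $\bA(\Xi)$ and $\bB(\Xi)=\se(I+\Xi)$, given by power series in $\Xi\in\cX^{3\times3}$ which converge normally for $\|\Xi\|_\cX\le2r_0$, with the following properties. The maps $\cK(\Xi)$ and $\bA(\Xi)$ are linear on trace-free matrices, with values in $\cX^{3\times3}$ and in the symmetric matrices respectively. If
\begin{equation}\label{ode}
\p_t\Xi=\cK(\Xi)L,\qquad\Xi(0)=0,\qquad\|\Xi\|_\cX\le r_0\ \text{ on }[0,\tau],
\end{equation}
then \eqref{cell} has a regular solution with $F=I+\Xi$ and $\la2\mu(\varrho)G^s\ra=\bA(\Xi)L$. Moreover, for $t\in[0,\tau]$ and every trace-free matrix $L'$,
\begin{equation}\label{coercive}
\bA(\Xi(t))L':L'\ge2\underline\mu|(L')^s|^2,\qquad\bB(\Xi(t))\ge\underline\sigma I.
\end{equation}}
\end{lem}

\begin{proof}
Let $F=I+\Xi$ and $G=L+HF^{-1}$. We look for $(H,\pi)$ which is the image, under the map in (R), of
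\[
f=2\mu(\varrho)H^s-\pi I-\bigl(2\mu(\varrho)G^s-\pi I\bigr)F^{-T},\qquad h=\tr\bigl(H(I-F^{-1})\bigr).
\]
These data are linear in $(H,\pi,L)$ and analytic in $\Xi$, and the coefficients of $(H,\pi)$ vanish at $\Xi=0$. For small $\Xi$, a Neumann series gives $(H,\pi)$, linear in $L$ and analytic in $\Xi$. Then the second line of \eqref{cell} holds, and $\tr G=-\la h\ra$ does not depend on $y$. We set
\[
\cK(\Xi)L=GF=LF+H,\qquad\bA(\Xi)L=\la2\mu(\varrho)G^s\ra.
\]
The Euler-Lagrange equation of \eqref{sigmaeff} is polynomial in $\Xi$ and uniquely solvable at $\Xi=0$. So $\bB$ is also analytic near $0$.

Along a solution of \eqref{ode}, the rows of $F$ lie in $\R^3\oplus\Vp$, and $\det F=\exp\int_0^t\tr G$ does not depend on $y$. By Lemma \ref{lempiola}, $F^{-T}\perp\Vp^3$. Hence $\tr G=\la H:F^{-T}\ra=0$, and \eqref{cell} holds. The same argument shows that the field $G'$ associated with $\Xi(t)$ and $L'$ is trace free and satisfies \eqref{cellF}. Therefore
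\[
\bA(\Xi(t))L':L'=\la2\mu(\varrho)|(G')^s|^2\ra,\qquad\la G'\ra=L'.
\]
Since also $\la Fs\ra=0$ for $s\in\Vs$, Jensen's inequality gives both parts of \eqref{coercive}.
\end{proof}

By Lemma \ref{lemcell}, the existence part of Theorem \ref{thm2} reduces to solving \eqref{limit} with
\begin{equation}\label{closed}
S=\bA(\Xi)\na u,\qquad E=\bB(\Xi)\curl B,\qquad\p_t\Xi+u\cdot\na\Xi=\cK(\Xi)\na u,\qquad\Xi|_{t=0}=0.
\end{equation}
The initial coefficients $\bA(0)$ and $\bB(0)$ are constant, whatever the contrast in the cell. We can therefore use a perturbation argument as in \cite{Da}, with a time weight of the kind used in \cite{AGZ,DW,HSWZ}. Below, $\dot B^s$ stands for $\dot B^s_{2,1}$, and
\[
\|z\|_{\cW_T}\eqdefa\|z\|_{\widetilde L^\infty_T(\dot B^{\frac12})}+\|z\|_{\widetilde\cL_T(\dot B^{\frac52})},\qquad\|z\|_{\mathcal E_T}\eqdefa\|z\|_{L^\infty_T(L^2)}+\|\na z\|_{L^2_T(L^2)}.
\]
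The weighted norm $\cL_T$ is defined in \eqref{timenorm}. By Bernstein's inequality and interpolation,
\begin{equation}\label{embed}
\|\na z\|_{L^1_T(L^\infty)}+\|t^{\frac12}\na z\|_{L^2_T(L^\infty)}\lesssim\|z\|_{\widetilde\cL_T(\dot B^{\frac52})},\qquad\|z\|_{L^2_T(L^\infty)}\lesssim\|z\|_{\cW_T}.
\end{equation}

\begin{proof}[Proof of the existence part of Theorem \ref{thm2}]
\noindent{\bf Step 1.} The linear system.

Let $z=(u,B)$ be divergence free, with $z|_{t=0}=z_0\eqdefa(u_0,B_0)$, and let it solve
\begin{equation}\label{linear}
\bar\rho\,\p_tu-\PP\dive(\bA(0)\na u)=\PP\dive f,\qquad\p_tB+\curl(\bB(0)\curl B)=\curl g.
\end{equation}
By \eqref{coercive}, the energy estimate on each dyadic block gives
\[
\|\dot\Delta_jz(t)\|_{L^2}\lesssim e^{-c4^jt}\|\dot\Delta_jz_0\|_{L^2}+\int_0^te^{-c4^j(t-t')}\|\dot\Delta_j(\dive f,\curl g)(t')\|_{L^2}\,dt'.
\]
We use Young's inequality, the bound $t^{\frac12}\le (t')^{\frac12}+(t-t')^{\frac12}$, and $\|4^je^{-c4^jt}\|_{\cL_\infty}\le C$. Together with the plain energy estimate, this yields
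\begin{equation}\label{linest}
\begin{aligned}
\|z\|_{\cW_T}&\lesssim\|z_0\|_{\dot B^{\frac12}}+\|(\dive f,\curl g)\|_{\widetilde\cL_T(\dot B^{\frac12})},\\
\|z\|_{\mathcal E_T}&\lesssim\|z_0\|_{L^2}+\|(f,g)\|_{L^2_T(L^2)},
\end{aligned}
\end{equation}
with constants independent of $T$. We denote by $z_L$ the solution with $f=0$ and $g=0$.

\noindent{\bf Step 2.} An invariant set.

Let $r>0$ be small, depending only on the mixture. If $\|z_0\|_{\dot B^{\frac12}}\le\mathfrak c$ with $\mathfrak c$ small, then $\|z_L\|_{\cW_\infty}\le r$, and we take $\ell=0$ and $T=\infty$. Otherwise we take $\ell=\sum_{j<j_0}\dot\Delta_jz_L$, with $j_0$ so large that $\|z_L-\ell\|_{\cW_\infty}\le r$. We then choose $T$ so small that
\[
\|\ell\|_{\widetilde\cL_T(\dot B^{\frac52})}+\|\ell\|_{L^2_T(L^\infty)}\le r,\qquad T^{\frac12}\|\ell\|_{\widetilde L^\infty_T(\dot B^{\frac32})}\bigl(\|z_L\|_{\cW_\infty}+r\bigr)\le r^2.
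\]
Let $\mathcal B$ be the set of divergence free pairs $z=(v,b)\in\mathcal E_T$ with $\|z-z_L\|_{\cW_T}\le r$. It is closed in $\mathcal E_T$ by Fatou's lemma.

For $z\in\mathcal B$, write $z\otimes\na z=(z-\ell)\otimes\na z+\ell\otimes\na z$. When $T<\infty$, interpolation gives $\|z\|_{\widetilde\cL_T(\dot B^{\frac32})}\lesssim T^{\frac12}\|z\|_{\cW_T}$. Hence in both cases \eqref{product} implies
\begin{equation}\label{smallz}
\|z\|_{\widetilde\cL_T(\dot B^{\frac52})}+\|z\|_{L^2_T(L^\infty)}\lesssim r,\qquad\|z\otimes\na z\|_{\widetilde\cL_T(\dot B^{\frac12})}\lesssim r^2.
\end{equation}
By \eqref{product}, applied term by term, the series $\cK-\cK(0)$, $\bA-\bA(0)$ and $\bB-\bB(0)$ define Lipschitz maps on a small ball of $\widetilde L^\infty_T(\dot B^{\frac32}(\cX))$. So \eqref{transport} and the contraction principle give a solution of $\p_t\Xi+v\cdot\na\Xi=\cK(\Xi)\na v$, $\Xi|_{t=0}=0$, with
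\begin{equation}\label{smallXi}
\|\Xi\|_{L^\infty_T(L^\infty(\cX))}+\|\na\Xi\|_{L^\infty_T(L^3(\cX))}\lesssim\|\Xi\|_{\widetilde L^\infty_T(\dot B^{\frac32}(\cX))}\lesssim r.
\end{equation}
We take $r$ so small that $\|\Xi(t,x)\|_\cX\le r_0/2$. Let $\Phi(z)$ be the solution of \eqref{linear} with
\[
f=(\bA(\Xi)-\bA(0))\na v+b\otimes b-\bar\rho\,v\otimes v,\qquad g=(\bB(0)-\bB(\Xi))\curl b+v\times b.
\]
By \eqref{linest}--\eqref{smallXi}, $\Phi(z)\in\mathcal E_T$ and $\|\Phi(z)-z_L\|_{\cW_T}\le Cr^2\le r$. Thus $\Phi$ maps $\mathcal B$ into itself.

\noindent{\bf Step 3.} Contraction in the energy norm.

Let $\delta$ denote the difference between the quantities attached to $z_1,z_2\in\mathcal B$. Then
\[
(\p_t+v_1\cdot\na)\delta\Xi=\cK(\Xi_1)\na\delta v+(\cK(\Xi_1)-\cK(\Xi_2))\na v_2-\delta v\cdot\na\Xi_2.
\]
By \eqref{smallXi} and $\dot H^1\hookrightarrow L^6$, the last term is bounded in $L^2(\cX)$ by $C\|\na\delta v\|_{L^2}$. Gronwall's lemma gives
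\[
\|\delta\Xi(t)\|_{L^2(\cX)}\lesssim t^{\frac12}\|\na\delta v\|_{L^2_t(L^2)}.
\]
Hence
\[
\|(\delta f,\delta g)\|_{L^2_T(L^2)}\lesssim\bigl(r+\|t^{\frac12}\na z_2\|_{L^2_T(L^\infty)}+\|(z_1,z_2)\|_{L^2_T(L^\infty)}\bigr)\|\delta z\|_{\mathcal E_T}\lesssim r\|\delta z\|_{\mathcal E_T}.
\]
For small $r$, \eqref{linest} shows that $\Phi$ is a contraction. Its fixed point solves \eqref{limit} and \eqref{closed}, and satisfies \eqref{strong}.
\end{proof}

\begin{proof}[Proof of the convergence part of Theorem \ref{thm2}]
Denote the solution just constructed by $(u^*,B^*,\Xi^*,S^*,E^*)$, and put $z^*=(u^*,B^*)$. Let $(u,B,S,E)$ be any limit in Theorem \ref{thm1}, with flow $X$, and set $w=u-u^*$, $k=B-B^*$. We do not yet know that its cells stay regular, so we distinguish two kinds of particles.

For a.e. $a$, let $\Xi_a$ solve $\p_t\Xi_a=\cK(\Xi_a)L_a$, $\Xi_a(0)=0$, up to the first time $\tau_a\in]0,\infty]$ at which $\|\Xi_a\|_\cX=r_0$. By Lemma \ref{lemflow}, $\Xi_a^*(t)\eqdefa\Xi^*(t,X(t,a))$ satisfies
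\[
\p_t\Xi_a^*=\bigl(\cK(\Xi^*)\na u^*+w\cdot\na\Xi^*\bigr)(t,X(t,a)).
\]
Since $\na u^*\in L^1_T(L^\infty)$, Gronwall's lemma gives, for $t<T$ and $t\le\tau_a$,
\begin{equation}\label{Theta}
\|(\Xi_a-\Xi_a^*)(t)\|_\cX\lesssim\Theta(t,a)\eqdefa\int_0^t\bigl(|\na w|+|w|\,\|\na\Xi^*\|_\cX\bigr)(t',X(t',a))\,dt'.
\end{equation}
By \eqref{smallXi}, $\|\Theta(t)\|_{L^2}^2\lesssim t\|\na w\|^2_{L^2_t(L^2)}$ for all $t<T$.

We claim that, at $(t,X(t,a))$ for a.e. $(t,a)$,
\begin{equation}\label{monotone}
(S-S^*):d(w)+(E-E^*)\cdot\curl k\ge\underline\mu|d(w)|^2+\frac{\underline\sigma}2|\curl k|^2-C\Theta(t,a)^2|\na z^*|^2.
\end{equation}
If $t<\tau_a$, Theorem \ref{thm1} and Lemma \ref{lemcell} give
\[
S-S^*=\bA(\Xi_a)\na w+\bigl(\bA(\Xi_a)-\bA(\Xi_a^*)\bigr)\na u^*,
\]
and similarly for $E-E^*$. Then \eqref{monotone} follows from \eqref{coercive} and \eqref{Theta}. If $t\ge\tau_a$, then \eqref{Theta} at time $\tau_a$ gives $\Theta(t,a)\gtrsim r_0$. In this case \eqref{monotone} follows from \eqref{bounds}, the bound $|(S^*,E^*)|\lesssim|\na z^*|$, and Young's inequality.

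Since $z^*\in\mathcal E_T\cap L^2_T(L^\infty)$, it satisfies the energy equality. It may also be used as a test function in \eqref{limit}, as in the classical weak-strong uniqueness argument. Combining these facts with \eqref{energylimit}, we get, for a.e. $t<T$,
\begin{multline*}
\frac12\int(\bar\rho|w|^2+|k|^2)(t)+\int_0^t\!\!\int\bigl((S-S^*):d(w)+(E-E^*)\cdot\curl k\bigr)\\
\le C\int_0^t\|\na z^*\|_{L^\infty}\|(w,k)\|_{L^2}^2\,dt'.
\end{multline*}
By \eqref{monotone}, it follows that
\[
\|(w,k)\|_{\mathcal E_t}^2\lesssim\int_0^t\bigl(\|\na z^*\|_{L^\infty}+t'\|\na z^*\|^2_{L^\infty}\bigr)\|(w,k)\|^2_{\mathcal E_{t'}}\,dt'.
\]
The coefficient is integrable by \eqref{strong}, so $w=k=0$. Then $\Theta=0$, $\tau_a\ge T$ for a.e. $a$, and $(S,E)=(S^*,E^*)$. Every subsequence has a further subsequence with this same limit, so the whole sequence converges.
\end{proof}

\appendix
\section{Tool box on Sobolev flows, singular integrals and Besov spaces}

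\begin{lem}[\cite{CDL,DL}]\label{lemflow}
{\sl Let $v\in L^2_T(H^1(\R^3))$ be divergence free, with $T<\infty$, and set $Dg=\p_tg+\dive(vg)$.
\begin{itemize}
\item[(1)] There is a unique measure preserving flow $X$ such that $X(t,a)=a+\int_0^tv(t',X(t',a))\,dt'$ for a.e. $a$. Each $X(t)$ is invertible up to null sets. Bounded solutions of $Dg=0$ are constant along $X$.
\item[(2)] Let $g\in L^\infty_T(L^2\cap L^6)$ and $h\in L^2_T(L^{\frac32}+L^2)$. Then $Dg=h$ if and only if $\p_t(g\circ X)=h\circ X$. In that case, the mollifications in $x$ satisfy $Dg_\delta-h_\delta\to0$ in $L^2_T(L^{\frac32})$.
\item[(3)] Let $v_n$ be divergence free, bounded in $L^2_T(H^1)$, and converge to $v$ in $L^2_{\rm loc}$. Then $f\circ X_n^{\pm1}(t)\to f\circ X^{\pm1}(t)$ in $L^2$, for all $t$ and all $f\in L^2$.
\end{itemize}}
\end{lem}

The equivalence in (2) extends to Bochner measurable functions with values in a Banach space, by applying linear forms.

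\begin{lem}
{\sl Let $\cR$ be a multiplier. Then $\cR$ is bounded on $L^p$ for $1<p<\infty$, and from $L^\infty$ to $BMO$. The commutator $[\cR,\phi]$ is compact on $L^2$ for $\phi\in C_c^\infty(\R^3)$ \cite{Ta}. If $\dive v=0$, $2<p<\infty$ and $\frac1q=\frac12+\frac1p$, then \cite{Ca}
\begin{equation}\label{calderon}
\|[v\cdot\na,\cR]g\|_{L^q}\le C\|\na v\|_{L^2}\|g\|_{L^p}.
\end{equation}
Finally, by \cite{KT},
\begin{equation}\label{BMO}
\|g\|_{L^4}^2\le C\|g\|_{L^2}\|g\|_{BMO}.
\end{equation}}
\end{lem}

Let $\dot\Delta_j$ be the homogeneous dyadic blocks of \cite{BCD}. For functions with values in a Banach space, we set $\|z\|_{\dot B^s}=\sum_j2^{js}\|\dot\Delta_jz\|_{L^2}$ and
\begin{equation}\label{timenorm}
\|h\|_{\cL_T}\eqdefa\|h\|_{L^1(0,T)}+\|t^{\frac12}h\|_{L^2(0,T)},\qquad\|z\|_{\widetilde\cL_T(\dot B^s)}\eqdefa\sum_j2^{js}\bigl\|\,\|\dot\Delta_jz(t)\|_{L^2}\bigr\|_{\cL_T}.
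\end{equation}
The Chemin-Lerner norm $\widetilde L^\infty_T(\dot B^s)$ is defined in the same way, with $L^\infty(0,T)$ in place of $\cL_T$.

\begin{lem}[{\cite[Chapters 2 and 3]{BCD}}]
{\sl One has $\dot B^{\frac32}\hookrightarrow L^\infty$ and $\dot B^{\frac12}\hookrightarrow L^3$. If $s_1,s_2\le\frac32$ and $s_1+s_2>0$, then
\begin{equation}\label{product}
\|fg\|_{\widetilde\cL_T(\dot B^{s_1+s_2-\frac32})}\le C\|f\|_{\widetilde L^\infty_T(\dot B^{s_1})}\|g\|_{\widetilde\cL_T(\dot B^{s_2})},
\end{equation}
and the same holds with $\widetilde L^\infty_T$ in place of $\widetilde\cL_T$. If $\dive v=0$, the solution of $\p_tg+v\cdot\na g=h$, $g|_{t=0}=0$, satisfies
\begin{equation}\label{transport}
\|g\|_{\widetilde L^\infty_T(\dot B^{\frac32})}\le\exp\bigl(C\|\na v\|_{L^1_T(\dot B^{\frac32})}\bigr)\|h\|_{L^1_T(\dot B^{\frac32})}.
\end{equation}}
\end{lem}

The proofs use Bony's decomposition, the inequalities of H\"older and Young, and integration along characteristics. They therefore apply to functions with values in Banach spaces, with the same constants, when $fg$ denotes a bilinear map of norm one. The only property of $\cL_T$ that they need is that it is a lattice norm with $\|h_1h_2\|_{\cL_T}\le\|h_1\|_{L^\infty}\|h_2\|_{\cL_T}$.

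\begin{thebibliography}{99}

\bibitem{AGZ} H. Abidi, G. Gui and P. Zhang, Global well-posedness of 3-D density-dependent incompressible MHD equations with variable resistivity, arXiv:2503.00700.

\bibitem{AZ} H. Abidi and P. Zhang, Global well-posedness of 3-D density-dependent Navier-Stokes system with variable viscosity, {\it Sci. China Math.} {\bf 58} (2015).

\bibitem{Al} G. Allaire, Homogenization and two-scale convergence, {\it SIAM J. Math. Anal.} {\bf 23} (1992).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BH} D. Bresch and M. Hillairet, A compressible multifluid system with new physical relaxation terms, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 52} (2019).

\bibitem{Ca} A. P. Calder\'on, Commutators of singular integral operators, {\it Proc. Nat. Acad. Sci. U.S.A.} {\bf 53} (1965).

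\bibitem{CDL} G. Crippa and C. De Lellis, Estimates and regularity results for the DiPerna-Lions flow, {\it J. Reine Angew. Math.} {\bf 616} (2008).

\bibitem{Da} R. Danchin, Density-dependent incompressible viscous fluids in critical spaces, {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 133} (2003).

\bibitem{DW} R. Danchin and S. Wang, Global unique solutions for the inhomogeneous Navier-Stokes equations with only bounded density, in critical regularity spaces, {\it Comm. Math. Phys.} {\bf 399} (2023).

\bibitem{De} B. Desjardins, Regularity results for two-dimensional flows of multiphase viscous fluids, {\it Arch. Ration. Mech. Anal.} {\bf 137} (1997).

\bibitem{DLB} B. Desjardins and C. Le Bris, Remarks on a nonhomogeneous model of magnetohydrodynamics, {\it Differential Integral Equations} {\bf 11} (1998).

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, {\it Invent. Math.} {\bf 98} (1989).

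\bibitem{Du} M. Duerinckx, Semi-dilute rheology of particle suspensions: derivation of Doi-type models, preprint, 2023.

\bibitem{DG} M. Duerinckx and A. Gloria, Corrector equations in fluid mechanics: effective viscosity of colloidal suspensions, {\it Arch. Ration. Mech. Anal.} {\bf 239} (2021).

\bibitem{E} W. E, Propagation of oscillations in the solutions of 1-D compressible fluid equations, {\it Comm. Partial Differential Equations} {\bf 17} (1992).

\bibitem{Er} J. L. Ericksen, Transversely isotropic fluids, {\it Kolloid-Z.} {\bf 173} (1960).

\bibitem{GL} J.-F. Gerbeau and C. Le Bris, Existence of solution for a density-dependent magnetohydrodynamic equation, {\it Adv. Differential Equations} {\bf 2} (1997).

\bibitem{HSWZ} T. Hao, F. Shao, D. Wei and Z. Zhang, Global well-posedness of inhomogeneous Navier-Stokes equations with bounded density, {\it Int. Math. Res. Not.} (2025).

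\bibitem{HLL} C. He, J. Li and B. L\"u, Global well-posedness and exponential stability of 3D Navier-Stokes equations with density-dependent viscosity and vacuum in unbounded domains, {\it Arch. Ration. Mech. Anal.} {\bf 239} (2021).

\bibitem{Hi} M. Hillairet, Propagation of density-oscillations in solutions to the barotropic compressible Navier-Stokes system, {\it J. Math. Fluid Mech.} {\bf 9} (2007).

\bibitem{HS} R. M. H\"ofer and R. Schubert, The influence of Einstein's effective viscosity on sedimentation at very small particle volume fraction, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 38} (2021).

\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, {\it Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{KT} H. Kozono and Y. Taniuchi, Bilinear estimates in BMO and the Navier-Stokes equations, {\it Math. Z.} {\bf 235} (2000).

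\bibitem{LSP} T. L\'evy and E. Sanchez-Palencia, Suspension of solid particles in a Newtonian fluid, {\it J. Non-Newtonian Fluid Mech.} {\bf 13} (1983).

\bibitem{L1} P.-L. Lions, {\it Mathematical Topics in Fluid Mechanics. Vol. 1: Incompressible Models}, Oxford University Press, 1996.

\bibitem{L2} P.-L. Lions, {\it Mathematical Topics in Fluid Mechanics. Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{LV} R. Lipton and B. Vernescu, Homogenisation of two-phase emulsions, {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 124} (1994).

\bibitem{Sa} S. A. Sazhenkov, The Tartar equation for homogenization of a model of the dynamics of fine-dispersion mixtures, {\it Siberian Math. J.} {\bf 42} (2001).

\bibitem{Se} D. Serre, Variations de grande amplitude pour la densit\'e d'un fluide visqueux compressible, {\it Phys. D} {\bf 48} (1991).

\bibitem{Si} J. Simon, Nonhomogeneous viscous incompressible fluids: existence of velocity, density, and pressure, {\it SIAM J. Math. Anal.} {\bf 21} (1990).

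\bibitem{Ta} L. Tartar, H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations, {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 115} (1990).

\bibitem{Ta2} L. Tartar, {\it The General Theory of Homogenization}, Springer, 2009.

\bibitem{Tz} A. E. Tzavaras, Derivation of effective kinetic equations describing oscillations in viscoelasticity and in compressible Navier-Stokes, arXiv:2604.13330.

\end{thebibliography}
\end{document}
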